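\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\NG}{\mathcal{N}_G}
\newcommand{\B}{\mathcal{B}}
\newcommand{\md}[1]{\ (\operatorname{mod}\,#1)}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}

\title{Simultaneous Niven numbers are an asymptotic basis of order 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any finite set of bases, and call a positive integer $G$-Niven if its digit sum in each of these bases divides it. We prove that every large integer $M$ is a sum of two $G$-Niven numbers, one of which is at most $(\log M)^{C}$, where $C$ depends only on $G$. This is best possible apart from the value of $C$. We also show that a summand can be found in every subinterval of $[1,M]$ of length $\exp((\log\log M)^{2+\varepsilon})$, and that here no power of $\log M$ would suffice.
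\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set of positive integers is an \emph{asymptotic basis of order $h$} if all large integers are sums of $h$ of its elements. For a set of density zero the least possible order is 2, and binary problems of this kind tend to lie beyond the circle method. In this paper we solve one for sets defined by digit sums in several bases at once.

Write $s_g(n)$ for the base-$g$ digit sum of $n$. The positive integers with $s_g(n)\mid n$ are the \emph{base-$g$ Niven numbers}, or Harshad numbers. Their counting function is asymptotic to a constant multiple of $x/\log x$, by work of De Koninck, Doyon and K\'atai \cite{DDK} and of Mauduit, Pomerance and S\'ark\"ozy \cite{MPS}. Sanna \cite{Sanna} proved under a generalised Riemann hypothesis that they form an additive basis. Thomas \cite{Thomas} obtained order 3 unconditionally for every $g\geq3$, indicated the changes needed for $g=2$, and recorded the conjecture that the true order is 2.

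Much less is known for several bases. For a finite non-empty set $G$ of integers greater than 1, let
\[\NG:=\{n\geq1 : s_g(n)\mid n\text{ for all }g\in G\}.\]
Kominers \cite{Kominers} constructed infinitely many elements of $\NG$, in suitable arithmetic progressions, when all the bases are powers of one integer, and raised the problem of unrelated bases. For pairwise coprime bases the joint distribution of the digit sums has been studied by B\'esineau \cite{Bes}, Kim \cite{Kim}, Drmota \cite{Drmota}, and M\"ullner and Shubin \cite{MS}. For general $G$ we know of no earlier proof that $\NG$ is even infinite. Our main result places no condition on the bases.

\begin{theorem}\label{main}
For every finite non-empty set $G$ of bases, $\NG$ is an asymptotic basis of order 2.
\end{theorem}

For example, every large integer is a sum of two numbers which are Niven in all the bases $2,3,\ldots,100$. The conjecture mentioned above is the case $|G|=1$. We prove two stronger forms of Theorem \ref{main}. The first says that one summand can be very small.

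\begin{theorem}\label{small}
There is a constant $C=C(G)$ such that every sufficiently large $M$ can be written as $n+n'$ with $n,n'\in\NG$ and $n\leq(\log M)^{C}$.
\end{theorem}

One must take $C>1$. Indeed, the counting result of \cite{DDK,MPS} shows that only $o(X)$ integers $M\leq X$ have such a representation with $n\leq\log X$. The second form allows us to put a summand wherever we like.

\begin{theorem}\label{short}
Let $\varepsilon>0$, let $M$ be sufficiently large in terms of $G$ and $\varepsilon$, and let $I\subset[1,M-1]$ be a set of $H$ consecutive integers.
\begin{enumerate}
\item[(i)] If $H\geq\exp((\log\log M)^{2+\varepsilon})$, then there is $n\in I$ with $n,M-n\in\NG$.
\item[(ii)] If $H\geq\exp((\log\log M)^{4+\varepsilon})$, then there are at least $H(\log M)^{-2|G|-\varepsilon}$ such $n$.
\end{enumerate}
\end{theorem}

The length in (i) is limited by Jacobsthal's problem. Let $J(y)$ be the length of the longest run of consecutive integers each having a prime factor at most $y$.

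\begin{prop}\label{obstruction}
Let $g\geq2$. There is $c>0$ such that, for every large $y$, there are an integer $M$ with $\log\log M\leq y/c$ and a run of at least $\exp(cJ(y))$ consecutive integers $n\in[1,M-1]$ for none of which both $n$ and $M-n$ are base-$g$ Niven numbers.
\end{prop}

Westzynthius \cite{West} proved that $J(y)/y\to\infty$, so (i) is false for $H=(\log M)^A$, whatever the constant $A$. Moreover, any exponent below 2 in (i) would lower the exponent in Iwaniec's bound $J(y)\ll y^2$ \cite{Iwaniec}. We do not determine the optimal exponents in Theorems \ref{small} and \ref{short}, and we do not obtain an asymptotic formula for the number of representations.

\subsection{Notation}
The set $G$ is fixed, $r:=|G|$, and $M$ is large. Implied constants, and positive constants $c$ which may change from line to line, depend only on $G$ unless we indicate otherwise. We put $e(x):=e^{2\pi ix}$ and $\|x\|:=\min_{n\in\Z}|x-n|$. Vectors carry the supremum norm, and $p$ is always a prime.

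Each $g\in G$ is uniquely of the form $b^u$ with $b$ not a perfect power. Let $\B$ be the set of these $b$, let $d:=|\B|$, and let $U$ be the least common multiple of the exponents $u$. Distinct elements of $\B$ are multiplicatively independent. The base-$b$ digit of $n\in\Z$ in \emph{position} $j$ is $\floor{n/b^j}\bmod b$. If $q_0<q_1$ are powers of $b$, the digits \emph{between} $q_0$ and $q_1$ are those with $q_0\leq b^j<q_1$.

\section{An overview of the proof}

Once the digit sums of $n$ and $M-n$ are fixed, the Niven conditions become congruences on $n$. As in \cite{Thomas}, we choose digit sums with suitable coprimality properties and then solve these congruences. The main point is to split $n$ into three parts, living at different scales, which contribute independently to all the digit sums. One part adjusts the digit sums. The other two adjust the residue class of $n$ while leaving the digit sums unchanged.

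\subsection{Admissible digit sums}
For $0\leq n\leq M$ let
\[\sigma_g(n):=s_g(n)+s_g(M-n),\qquad \mathbf{s}(n):=(s_g(n))_{g\in G},\qquad \Pi(n):=\big(\mathbf{s}(n),(\sigma_g(n))_{g\in G}\big).\]
We call $\Pi(n)$ the \emph{profile} of $n$. If $M=g^j-1$ then $\sigma_g$ is constant, so we shall only try to adjust $\mathbf{s}(n)$, keeping each $\sigma_g(n)$ fixed. An interval of length $H\geq2$ meets at most two of the intervals $[mg^j,(m+1)g^j)$ when $g^j>H$. Hence, on such an interval,
\begin{equation}\label{range}
\text{each coordinate of $\Pi$ takes values in $O(1)$ intervals of length $O(\log H)$.}
\end{equation}

Let $L$ be a parameter with $\log\log M\leq L\leq\log M$, and put
\[Y:=\frac{L^{1/2}}{(\log L)^{2}},\qquad W:=\prod_{p\leq L^{1/10}}p^{\lceil\log L/\log p\rceil},\qquad \delta_g:=(M,g-1).\]
Then $W\leq\exp(L^{1/8})$, and $g(g-1)\mid W$ for all $g\in G$. Let $\mathcal{V}$ be the set of vectors $(v_g)_{g\in G}$ with $0\leq v_g\leq Y$ and $(g-1)\mid v_g$. If $n\equiv M\md W$ and $\mathbf{k}\in\mathbf{s}(n)+\mathcal{V}$, then $k_g\equiv n\equiv M\md{g-1}$, so $\delta_g\mid k_g$.

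\begin{defn}
Let $1\leq n<M$ and $n\equiv M\md W$. For $\mathbf{k}\in\mathbf{s}(n)+\mathcal{V}$ write $k_g':=\sigma_g(n)-k_g$. We call $\mathbf{k}$ \emph{admissible} if, for all $g,h\in G$,
\begin{enumerate}
\item[(A1)] $(k_g/\delta_g,W)=1$;
\item[(A2)] $\ord_p(k_g')<\ord_p(W)$ for every $p\mid W$ (in particular $k_g'\neq0$);
\item[(A3)] $(k_g/\delta_g,k_h')=1$.
\end{enumerate}
We call $n$ \emph{rich} if it has at least $Y^r(\log L)^{-3r}$ admissible vectors.
\end{defn}

The following proposition reduces our theorems to finding rich integers.

\begin{prop}\label{transfer}
There is $C_0=C_0(G)\geq1$ with the following property. Let $\rho>0$, let $M$ be large in terms of $G$ and $\rho$, and let $C_0\log\log M\leq L\leq\log M$. Let $P\subset[1,M-1]$ be an arithmetic progression of at least $e^{L/2}$ terms, all congruent to $M$ modulo $W$. Suppose that its difference $D$ has the same prime factors as $W$ and satisfies $D\leq e^{L/(\log L)^2}$. If at least $\rho|P|$ elements of $P$ are rich, then
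\[|\{n\in P : n,M-n\in\NG\}|\gg\rho|P|L^{-6r-3}(\log M)^{-2r}.\]
\end{prop}

Richness can be checked one base at a time.

\begin{lemma}\label{criterion}
Let $1\leq n<M$ and $n\equiv M\md W$. For each $g\in G$, let $\mathcal{S}_g$ be a set of at least $Y/(\log L)^2$ integers $k\in[s_g(n),s_g(n)+Y]$ with $k\equiv M\md{g-1}$. Then $n$ is rich in each of the following cases.
\begin{enumerate}
\item[(a)] For all $g$ and $k\in\mathcal{S}_g$, the number $k/\delta_g$ is a prime which exceeds $Y$ and does not divide $\sigma_g(n)$.
\item[(b)] For all $g$ and $k\in\mathcal{S}_g$, the number $k/\delta_g$ has no prime factor $p\leq z$, where
\[\max\big(L^{1/10},(\log L)^3\log\log M\big)\leq z\leq Y.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (A1) holds in both cases. Since $p^{\ord_pW}\geq L>Y$ for $p\mid W$, we secure (A2) by removing at most $L^{1/10}$ elements from each $\mathcal{S}_g$. It remains to show that (A3) fails for a proportion $o(1)$ of $\prod_g\mathcal{S}_g$. For $h=g$, it says that $(k_g/\delta_g,\sigma_g(n))=1$.

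In case (a) this is assumed. If $h\neq g$, then for each $k_g$ at most one $k_h$ violates (A3).

In case (b), a non-zero integer of size $O(\log M)$ has $O(\log\log M)$ prime factors. It therefore shares a factor with $k/\delta_g$ for $O(Yz^{-1}\log\log M)=o(|\mathcal{S}_g|)$ elements $k\in\mathcal{S}_g$. Apply this to $\sigma_g(n)$, and to each value of $k'_h$ with $h\neq g$.
\end{proof}

\subsection{Varying digit sums and residue classes separately}
Proposition \ref{transfer} has two ingredients. The first, proved in Section \ref{sec:exp}, allows us to vary the digit sums.

\begin{prop}\label{smooth}
Fix $\gamma\in(0,1)$. Let $P\subset[0,M]$ be a progression of $\floor{e^{\gamma L}}$ terms, whose difference is at most $e^{L/(\log L)^2}$ and is divisible by $g-1$ for every $g\in G$. For all but $O_\gamma(|P|/\log L)$ elements $n\in P$, each vector $\Pi(n)+(\mathbf{v},\mathbf{0})$ with $\mathbf{v}\in\mathcal{V}$ is the profile of at least $L^{-2r-1}|P|$ elements of $P$.
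\end{prop}

The second, proved in Section \ref{sec:dense}, does not involve digits. Call a finite non-empty set $A\subset\Z$ \emph{balanced modulo $Q$} if at least $3Q/4$ residue classes modulo $Q$ each contain at least $|A|/(2Q)$ elements of $A$.

\begin{prop}\label{dense}
Let $\nu,N,R$ be positive integers, and let $Q_1,\ldots,Q_N\leq R^{1/(4\nu)}$ be positive integers, not necessarily distinct. Suppose that no prime divides $Q_i$ for more than $\kappa N$ indices $i$. If $A\subset\{0,\ldots,R-1\}$ is non-empty and is balanced modulo none of the $Q_i$, then
\[|A|/R\ll_\nu\kappa^\nu+R^{-1/2}.\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $R:=\floor{e^{\gamma L}}$ and $D_0:=D$. For $i=0,1$, let $q_{g,i}$ be the least power of $g$ exceeding $D_iR^2$, and let $D_{i+1}:=D_i\prod_gq_{g,i}$. We fix $\gamma=\gamma(G)>0$ so small that $D_2R\leq e^{L/4}$. Every $D_i$ has the same prime factors as $W$. Choose $n_0\in P$ and $m_0,m_1,m_2\in\{0,\ldots,R-1\}$ uniformly and independently, and put
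\[n:=n_0+D_0m_0+D_1m_1+D_2m_2.\]

Call $n_0$ \emph{separated} if $n_0+3D_2R\leq\max P$ and, for all $g\in G$ and $i=0,1$, neither $n_0$ nor $M-n_0$ lies within $2D_iR$ of a multiple of $q_{g,i}$. This fails with probability $O(1/R)$. For separated $n_0$ and all $m_0,m_1,m_2$ we have
\begin{equation}\label{additive}
\Pi(n)-\Pi(n_0)=\sum_{i=0}^2\big(\Pi(n_0+D_im_i)-\Pi(n_0)\big).
\end{equation}
To see this, suppose that $q$ is a power of $g$, that $\floor{(y+t)/q}=\floor{y/q}$ and that $q\mid t'$. Adding $t$ changes only digits below $q$, and adding $t'$ changes only the others, so
\[s_g(y+t+t')-s_g(y+t')=s_g(y+t)-s_g(y).\]
Apply this to $y=n_0$, taking $(t,t',q)$ to be $(D_0m_0,D_1m_1,q_{g,0})$ and then $(D_0m_0+D_1m_1,D_2m_2,q_{g,1})$. Doing the same for $y=M-n_0$ with the opposite shifts gives \eqref{additive}.

The law of $n$ is within $o(1)$ of the uniform law on $P$ in total variation. By Proposition \ref{smooth} and \eqref{range}, the following therefore hold together with probability at least $\rho-o(1)$:
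\begin{itemize}
\item $n_0$ is separated and $n$ is rich;
\item $n_0+D_0m_0$ satisfies the conclusion of Proposition \ref{smooth} for $\{n_0+D_0m:0\leq m<R\}$;
\item for $i=1,2$, the set $A_i:=\{0\leq m<R:\Pi(n_0+D_im)=\Pi(n_0+D_im_i)\}$ has at least $L^{-2r-1}R$ elements.
\end{itemize}
So there are at least $\rho|P|/2$ values of $n_0$ for which some $m_0,m_1,m_2$ have these properties. Fix such a choice.

For each admissible vector $\mathbf{k}$ of $n$, let $Q':=\prod_gk_g/\delta_g$, let $Q''$ be the largest divisor of $\prod_g|k_g'|$ coprime to $W$, and let $Q(\mathbf{k}):=Q'Q''$. The numbers $W,Q',Q''$ are pairwise coprime, and $Q(\mathbf{k})\ll(\log M)^{2r}$. Any prime dividing one of the $Q(\mathbf{k})$ exceeds $L^{1/10}$, so it divides $k_gk_g'$ for $O(YL^{-1/10})$ values of $k_g$. It thus divides $Q(\mathbf{k})$ for $O(Y^rL^{-1/10})$ vectors $\mathbf{k}$.

Suppose that $A_1$ is unbalanced modulo $Q(\mathbf{k})$ for at least half of the admissible $\mathbf{k}$. If $C_0$ is large, Proposition \ref{dense} applies with $\kappa=L^{-1/11}$ and $\nu=22(r+1)$. It gives $|A_1|\ll L^{-2r-2}R$, a contradiction. The same applies to $A_2$, so we can fix an admissible $\mathbf{k}$ such that both sets are balanced modulo $Q:=Q(\mathbf{k})$. Let
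\[A_0:=\{0\leq m<R:\Pi(n_0+D_0m)=\Pi(n_0+D_0m_0)+(\mathbf{k}-\mathbf{s}(n),\mathbf{0})\},\]
so that $|A_0|\geq L^{-2r-1}R$. By \eqref{additive}, every $n^*=n_0+D_0a_0+D_1a_1+D_2a_2$ with $a_i\in A_i$ satisfies $s_g(n^*)=k_g$ and $s_g(M-n^*)=k_g'$ for all $g$.

Since $(D_1D_2,Q)=1$ and $A_1,A_2$ are balanced, $D_1a_1+D_2a_2$ lies in any given class modulo $Q$ for at least
\[\frac Q2\cdot\frac{|A_1|}{2Q}\cdot\frac{|A_2|}{2Q}\]
pairs $(a_1,a_2)$. Hence $Q'\mid n^*$ and $Q''\mid M-n^*$ for $\gg R^3L^{-6r-3}/Q$ triples $(a_0,a_1,a_2)$. For these triples $k_g'\mid WQ''\mid M-n^*$. Also $\delta_g\mid n^*$, because $\delta_g$ divides both $M$ and $W$, and so $k_g\mid\delta_gQ'\mid n^*$. Thus $n^*,M-n^*\in\NG$. Finally we sum over $n_0$, noting that each $n^*$ is counted at most $R^3$ times.
\end{proof}

\subsection{Digits in different bases}
We record two simple facts for later use.

\begin{lemma}\label{gcd}
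There is $\eta=\eta(G)\in(0,1/10)$ such that, if $q$ and $q'$ are powers of distinct elements of $\B$ and $q'\leq q^{1+2\eta}$, then $(q,q')\leq q^{1-2\eta}$.
\end{lemma}

\begin{proof}
Let $q,q'$ be powers of $b,h$. The numbers $\lambda_p(b):=\ord_p(b)\log p/\log b$ sum to 1, as do the $\lambda_p(h)$. The two sequences differ, since $b$ and $h$ are multiplicatively independent. So if $\eta$ is small, $\lambda_p(b)\geq\lambda_p(h)+4\eta$ for some $p$. The $p$-part of $q$ is $q^{\lambda_p(b)}$, while that of $q'$ is at most $q^{\lambda_p(h)+2\eta}$.
\end{proof}

Call a random string \emph{nearly uniform} if each value has probability $O(1)$ times its probability under the uniform law.

\begin{lemma}\label{uniform}
Let $q_0<q_1$ be powers of $b$, and let $n$ be uniform on a progression $P$ of difference $D$. The digits of $n$ between $q_0$ and $q_1$ are nearly uniform if either
\[\text{\textup{(a)}}\quad D\leq q_0\text{ and }D|P|\geq q_1,\qquad\text{or}\qquad\text{\textup{(b)}}\quad(D,q_1)\leq q_0\text{ and }|P|\geq q_1.\]
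\end{lemma}

\begin{proof}
Fixing these digits confines $n\bmod q_1$ to an interval of length $q_0$. In case (a), $P$ meets $O(D|P|/q_1)$ translates of this interval by multiples of $q_1$, each in $O(q_0/D)$ points. In case (b), the interval contains $O(q_0/(D,q_1))$ of the residues taken by $P$, and each is taken $O(|P|(D,q_1)/q_1)$ times.
\end{proof}

The extent to which $\sigma_g$ varies depends on the digits of $M$, through the following quantity.

\begin{defn}
For $b\in\B$, a position $j$ is a \emph{break} in base $b$ if $\|(M+1)/b^j\|\geq1/(2b)$. Let $B_b(x)$ be the number of breaks with $e^x\leq b^j\leq e^{2x}$.
\end{defn}

If $\|\theta\|<1/(2b)$ then $\|b\theta\|=b\|\theta\|$. It follows that
\begin{equation}\label{nobreak}
\text{if none of $j,\ldots,j'$ is a break, then $M+1$ is within $b^{j-1}/2$ of a multiple of $b^{j'}$.}
\end{equation}

\section{An exponential sum bound}\label{sec:exp}

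In this section we deduce Proposition \ref{smooth} from the following estimate.

\begin{prop}\label{expsum}
Let $x$ be large, and let $P\subset[0,M]$ be a progression of at least $e^{10x}$ terms with difference $D\leq e^{x/\log x}$. For $\alpha,\beta\in\R^G$ put
\[\Phi(n):=\sum_{f\in G}\frac{\alpha_fs_f(n)+\beta_f\sigma_f(n)}{f-1}.\]
If $g\in G$ is a power of $b\in\B$, then
\[\E_{n\in P}\,e(\Phi(n))\ll\exp\big(-cx\|\alpha_g\|^2-cB_b(x)\|\beta_g\|^2\big).\]
\end{prop}

We first remove the other bases by repeated differencing, using the fact that carries rarely travel far. This is a familiar technique, used for several bases in \cite{Kim,DS}. Jelinek \cite{Jelinek} uses related arguments for multiplicatively independent bases. Here we need to handle $n$ and $M-n$ together, uniformly in $M$, and to allow several powers of the same $b$.

\subsection{Removing all but one base}
We have Legendre's formula and a reflection identity:
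\[\frac{s_f(n)}{f-1}=\frac n{f-1}-\sum_{j\geq1}\floor{\frac n{f^j}},\qquad\floor{\frac{M-n}q}=-1-\floor{\frac{n-M-1}q}.\]
They show that on $[0,M]$, up to an affine function of $n$,
\begin{equation}\label{phase}
\Phi(n)=\sum_{h\in\B}\ \sum_{j\geq1,\ h^j\leq M}\Big(a_{h,j}\floor{\frac n{h^j}}+a_{h,j}'\floor{\frac{n-M-1}{h^j}}\Big),
\end{equation}
where $a'_{h,j}=\sum_{u\mid j}\beta_{h^u}$ and $a_{h,j}+a_{h,j}'=-\sum_{u\mid j}\alpha_{h^u}$. Here $\alpha_f=\beta_f=0$ for $f\notin G$. We use this formula to extend $\Phi$ to $\Z$. The sequences $a_j:=a_{b,j}$ and $a_j':=a'_{b,j}$ have period $U$, and M\"obius inversion gives
\begin{equation}\label{mobius}
\|\alpha_g\|\ll\max_j\|a_j+a_j'\|,\qquad\|\beta_g\|\ll\max_j\|a'_j\|.
\end{equation}

Consider windows of positions $[j_0,j_1)$ with $j_0=\lceil(1-\eta)j_1\rceil$ and $e^x\leq b^{j_1}\leq e^{3x}$. The middle thirds of $O(1)$ such windows cover the positions with $e^x\leq b^j\leq e^{2x}$. Fix a window whose middle third contains $\gg B_b(x)$ breaks, and put $q:=b^{j_1}$. For every $h\in\B$, let $q_h$ be the least power of $h$ exceeding $q^{1+\eta}$.

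Define independent random shifts $\mathbf{t}=(t_h)_{h\in\B}$ as follows. Let $t_b:=D(m-m')$, with $m,m'$ independent uniform integers in $[0,q/D)$. For $h\neq b$, let $t_h:=Dq_h(m-m')$, with $m,m'$ independent uniform integers in $[0,q)$. Then $|t_b|<q$, and all $|t_h|\leq e^{8x}$. Lemma \ref{gcd} gives $(Dq_h,q)\leq q^{1-\eta}\leq b^{j_0}$ for $h\neq b$. Conditioning on $m'$ and applying Lemma \ref{uniform}, we see that
\begin{equation}\label{shiftdigits}
\text{the base-$b$ digits of each $t_h$ in the window are nearly uniform.}
\end{equation}

If $|F|\leq1$, averaging over shifts and applying the Cauchy--Schwarz inequality gives
\[|\E_{n\in P}F(n)|^2\leq\E_{t_h}\big|\E_{n\in P}F(n)\overline{F(n+t_h)}\big|+O(e^{-2x}).\]
We do this once for each $h$. Writing $|\omega|$ for the number of ones in $\omega\in\{0,1\}^{\B}$, we obtain
\[|\E_{n\in P}e(\Phi(n))|^{2^d}\leq\E_{\mathbf{t}}\Big|\E_{n\in P}\,e\Big(\sum_\omega(-1)^{|\omega|}\Phi(n+\omega\cdot\mathbf{t})\Big)\Big|+O(e^{-2x}).\]

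Fix $\mathbf{t}$. The affine part of $\Phi$ contributes a constant to the alternating sum. The terms of \eqref{phase} with $h\neq b$ and $h^j\leq q_h$ contribute zero, since their difference by $t_h$ is constant and is removed by the difference by $t_b$. For all but a proportion $O(q^{-\eta})$ of $n\in P$, none of the numbers $n+\omega\cdot\mathbf{t}$ and $n+\omega\cdot\mathbf{t}-M-1$ is within $q$ of a multiple of any $q_h$. For these $n$, the difference by $t_b$ also removes every term with $h^j>q_h$. What remains is
\[\Psi_{\mathbf{t}}(n):=\sum_{j\geq1,\ b^j\leq q_b}\ \sum_\omega(-1)^{|\omega|}\Big(a_j\floor{\frac{n+\omega\cdot\mathbf{t}}{b^j}}+a_j'\floor{\frac{n+\omega\cdot\mathbf{t}-M-1}{b^j}}\Big),\]
which has period $q_b$.

The law of $n\bmod q_b$ is within $O(q_b/|P|)$ of the uniform law on a class modulo $(D,q_b)$. Moreover $(D,q_b)\mid b^{j_0}$, because every exponent in the factorisation of $D$ is $O(x/\log x)$. Therefore
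\begin{equation}\label{reduced}
|\E_{n\in P}e(\Phi(n))|^{2^d}\leq\E_{\mathbf{t}}|\E_n^*e(\Psi_{\mathbf{t}}(n))|+O(e^{-cx}),
\end{equation}
where under $\E^*$ the digits of $n$ in the window are uniform and independent of the other digits.

\subsection{Showing cancellation in the remaining base}
Fix $\ell$ with $b^{\ell-1}\geq2d+2$, and let $w:=\ell+U+1$. The \emph{block at $i$} consists of the positions $i-\ell,\ldots,i+w-1$. We only consider blocks inside the window. Say that $\mathbf{t}$ is \emph{aligned at $i$} if, within this block, each $t_h$ has the digit 1 in position $i$ and the digit 0 elsewhere.

\begin{lemma}\label{switch}
Suppose that either \textup{(a)} $i+\ell$ is a break, or \textup{(b)} none of $i,\ldots,i+w$ is a break. Then there are two distinct strings of digits for the block at $i$, and a real number $\Delta_i$, with the following property. Whenever $\mathbf{t}$ is aligned at $i$, replacing the first string by the second in $n$ increases $\Psi_{\mathbf{t}}(n)$ by $\Delta_i$, whatever the other digits of $n$ and $\mathbf{t}$. Moreover $\|\Delta_i\|\gg\|\alpha_g\|$, and in case \textup{(a)} also $\|\Delta_i\|\gg\|\beta_g\|$.
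\end{lemma}

\begin{proof}
Write $(M+1)/b^i=\tau+\epsilon$ with $\tau\in\Z$ and $|\epsilon|\leq1/2$. Let $\theta:=0$ if $\epsilon\leq0$, and $\theta:=1-(d+1)b^{-\ell}$ otherwise. Then
\[[\theta,\theta+(d+1)b^{-\ell})\subset[0,1)\cap[\epsilon,1+\epsilon).\]
For $z\in\Z$, let $S(z)$ be the string which expresses that $n/b^i\in z+\theta+[0,b^{-\ell})$ modulo $b^w$. If $n$ has the string $S(z)$ and $\mathbf{t}$ is aligned at $i$, then
\[\floor{\frac{n+\omega\cdot\mathbf{t}}{b^i}}\equiv z+|\omega|,\qquad\floor{\frac{n+\omega\cdot\mathbf{t}-M-1}{b^i}}\equiv z+|\omega|-\tau\quad\md{b^w}.\]

Suppose that none of the numbers
\begin{equation}\label{list}
z+s,\quad z+s-\tau\qquad(0\leq s\leq d)
\end{equation}
is divisible by $b^w$. Replacing $S(z-1)$ by $S(z)$ then adds $b^i$ to $n$. For $j\leq i$ this adds the same amount to every floor in $\Psi_{\mathbf{t}}$, and these changes cancel. For $l\geq1$, a floor $\floor{y/b^{i+l}}$ increases by 1 if $b^l$ divides the new value of $\floor{y/b^i}$, and is otherwise unchanged. So $\Psi_{\mathbf{t}}(n)$ increases by
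\[\Delta(z):=\sum_{l=1}^{w-1}\sum_{s=0}^d(-1)^s\binom ds\big(a_{i+l}\ind_{b^l\mid z+s}+a'_{i+l}\ind_{b^l\mid z+s-\tau}\big),\]
which depends only on $z$ and $i$.

In case (a), the distance from $\tau$ to $b^\ell\Z$ is at least $(b^{\ell-1}-1)/2>d$. Let $\ell\leq l<w$. If $z=b^l$, the only number in \eqref{list} divisible by $b^\ell$ is $z$. If $z=\tau+b^l$, the only one is $z-\tau$. These values of $z$ are therefore allowed, and for $\ell<l<w$ we have
\[\Delta(b^l)-\Delta(b^{l-1})=a_{i+l},\qquad\Delta(\tau+b^l)-\Delta(\tau+b^{l-1})=a'_{i+l}.\]
As $l$ covers a full period, some allowed $z$ has $\|\Delta(z)\|\geq\frac12\max_j\max(\|a_j\|,\|a_j'\|)$.

In case (b), \eqref{nobreak} shows that $b^w\mid\tau$. The values $z=b^l$ are again allowed, and now
\[\Delta(b^l)-\Delta(b^{l-1})=a_{i+l}+a_{i+l}'\qquad(\ell<l<w).\]
So some allowed $z$ has $\|\Delta(z)\|\geq\frac12\max_j\|a_j+a_j'\|$. In both cases we conclude by \eqref{mobius}.
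\end{proof}

\begin{proof}[Proof of Proposition \ref{expsum}]
Let $\mathcal{I}$ be a set of positions as in Lemma \ref{switch} whose blocks are disjoint, and fix $\mathbf{t}$. Call $i\in\mathcal{I}$ \emph{active} if $\mathbf{t}$ is aligned at $i$ and $n$ has one of the two strings there. Condition on the set of active $i$ and on all digits of $n$ outside the active blocks. The choices in the active blocks are then independent and equally likely, so the conditional mean of $e(\Psi_{\mathbf{t}}(n))$ has modulus $\prod_{i\text{ active}}|\cos\pi\Delta_i|$. Each aligned $i$ is active independently with probability $2b^{-\ell-w}$. Hence
\[|\E_n^*e(\Psi_{\mathbf{t}}(n))|\leq\prod_{\substack{i\in\mathcal{I}\\\mathbf{t}\text{ aligned at }i}}(1-c\|\Delta_i\|^2).\]
If the digits of the $t_h$ were exactly uniform, alignment would occur independently at each $i$ with probability $b^{-d(\ell+w)}$. By \eqref{shiftdigits}, it follows that
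\[\E_{\mathbf{t}}|\E_n^*e(\Psi_{\mathbf{t}}(n))|\ll\exp\Big(-c\sum_{i\in\mathcal{I}}\|\Delta_i\|^2\Big).\]

Every position in the middle third of the window either satisfies (b) or is within $w$ of one satisfying (a). We can therefore choose $|\mathcal{I}|\gg x$, and then the sum is $\gg x\|\alpha_g\|^2$. Alternatively, we can choose $\gg B_b(x)$ positions satisfying (a), and then it is $\gg B_b(x)\|\beta_g\|^2$. Insert the better choice into \eqref{reduced}. The error term is absorbed because $B_b(x)\ll x$.
\end{proof}

\subsection{Consequences for the digit sums}
\begin{proof}[Proof of Proposition \ref{smooth}]
In this proof constants may depend on $\gamma$. Both $s_g(n)$ and $\sigma_g(n)$ are constant modulo $g-1$ on $P$. After subtracting these residues and dividing by $g-1$, the law of $\Pi(n)$ becomes a probability measure $\pi$ on $\Z^r\times\Z^r$. By \eqref{range} its support has $O(L^{2r})$ points. Put $\xi:=L^{-1/2}\log L$. Proposition \ref{expsum} with $x=\gamma L/11$ gives
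\[\widehat\pi(\alpha,\beta)\ll e^{-c(\log L)^2}\qquad\text{whenever }\max_g\|\alpha_g\|\geq\xi.\]

Fix a Schwartz function $\psi$ on $\R^r$ whose Fourier transform equals 1 on $[-1,1]^r$ and vanishes outside $[-2,2]^r$. Let $K(y):=\xi^r\psi(\xi y)$ for $y\in\Z^r$, and let $*$ denote convolution in the first $r$ coordinates. By Poisson summation, $\widehat K(\alpha)=\widehat\psi(\alpha/\xi)$ on $[-\frac12,\frac12]^r$. Fourier inversion thus gives $\sup|\pi-\pi*K|\ll e^{-c(\log L)^2}$. By the mean value theorem,
\[\sum_{y\in\Z^r}\max_{|v|\leq Y}|K(y+v)-K(y)|\ll\xi Y=\frac1{\log L},\]
and hence
\[\sum_{y\in\operatorname{supp}\pi}\max_{|v|\leq Y}|\pi(y+(v,0))-\pi(y)|\ll\frac1{\log L}.\]
So outside a set of $y$ of measure $O(1/\log L)$, we have $\pi(y+(v,0))\geq\pi(y)/2$ for all $|v|\leq Y$. The points with $\pi(y)<2L^{-2r-1}$ have total measure $O(1/L)$, and the proposition follows.
\end{proof}

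\section{Dense sets in residue classes}\label{sec:dense}

We prove Proposition \ref{dense} by a high moment argument, in the spirit of Elliott's forms of the Tur\'an--Kubilius inequality \cite{Elliott}. The moduli need not be coprime, so we require concentration for functions with bounded overlap, as in \cite{GLSS}. We take this from the following case of Finner's inequality \cite{Finner}. Let $F_1,\ldots,F_N$ be non-negative functions of finitely many independent random variables, and let $k\geq1$. If at most $k$ of the functions depend on any one variable, then
\begin{equation}\label{finner}
\E\prod_iF_i\leq\prod_i(\E F_i^k)^{1/k}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{dense}]
Let $Z_i$ be the set of classes modulo $Q_i$ containing fewer than $|A|/(2Q_i)$ elements of $A$. Then $|Z_i|>Q_i/4$. In particular $Q_i>1$, so $\kappa N\geq1$. Put
\[f_i(m):=\frac{|Z_i|}{Q_i}-\ind_{m\bmod Q_i\in Z_i},\qquad f:=\frac1N\sum_if_i.\]
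Each $f_i$ has mean at least $|Z_i|/(2Q_i)\geq1/8$ on $A$. By H\"older's inequality,
\[8^{-2\nu}|A|/R\leq\E_{0\leq m<R}f(m)^{2\nu}.\]
A product of $2\nu$ of the $f_i$ is bounded by 1 and has period at most $R^{1/2}$. The right-hand side therefore equals $\E f(X)^{2\nu}+O(R^{-1/2})$, where $X$ is uniform modulo $\lcm(Q_1,\ldots,Q_N)$.

The prime power components of $X$ are independent, and at most $\kappa N$ of the $f_i$ depend on any one of them. Also $\E e^{\tau f_i(X)}\leq\cosh\tau\leq e^{\tau^2/2}$ for real $\tau$, since $f_i(X)$ has mean zero and modulus at most 1. By \eqref{finner},
\[\E e^{\tau f(X)}\leq\prod_i\big(\E e^{\kappa\tau f_i(X)}\big)^{1/(\kappa N)}\leq e^{\kappa\tau^2/2}.\]
Taking $\tau=\pm\kappa^{-1/2}$ gives $\E f(X)^{2\nu}\ll_\nu\kappa^\nu$, as required.
\end{proof}

\section{Representations with a small summand}

We now prove Theorem \ref{small}, and with it Theorem \ref{main}, using Lemma \ref{criterion}(a) with $L\asymp\log\log M$. The difficulty is that $\sigma_g(n)$, which can have size $\log M$, might be divisible by every prime near $s_g(n)/\delta_g$. We show that this is rare when the size of $n$ is chosen at random.

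We need the following form of the prime number theorem in almost all short intervals, which rests on Huxley's density estimate; see \cite{Kouk}. Fix coprime integers $a$ and $q\geq1$, and let $X^{1/5}\leq y\leq X^{1/2}$. For all $t\in[X,2X]$ outside a set of measure $o(X)$,
\begin{equation}\label{primes}
|\{t<p\leq t+y:p\equiv a\md q\}|\geq\frac y{2\varphi(q)\log X}.
\end{equation}

\subsection{Choosing the scale}
Let $T$ be a large integer, to be chosen in terms of $G$. In this section implied constants do not depend on $T$, and $o(1)$ refers to $M\to\infty$ with $T$ fixed. Put $L_i:=100^i\max(C_0,T^3)\log\log M$. For $-1\leq i\leq r$, consider the set of $b\in\B$ such that $B_b(L_j)\geq T$ for some $0\leq j\leq i$. These $r+2$ sets increase with $i$, so those with indices $i-1$ and $i$ coincide for some $i\geq0$. Take $L:=L_i$. Then every $b\in\B$ satisfies one of
\begin{align}
&B_b(x)\geq T\text{ for some }x\in[100^{-r}L,L/100],\label{many}\\
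&B_b(L)<T.\label{few}
\end{align}

Choose $\lambda$ uniformly in $[L,2L]$, and then choose $n$ uniformly in
\[P_\lambda:=\{1\leq n\leq e^\lambda:n\equiv M\md W\}.\]

\begin{lemma}\label{onebase}
If $T$ is large enough, then for each $g\in G$ a set $\mathcal{S}_g$ as in Lemma \ref{criterion}\textup{(a)} exists with probability at least $1-1/(2r)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{small}]
By Lemmas \ref{onebase} and \ref{criterion}, $n$ is rich with probability at least $1/2$. So for some $\lambda$, at least half of the elements of $P_\lambda$ are rich. Proposition \ref{transfer} gives $n\leq e^{2L}\leq(\log M)^C$ with $n,M-n\in\NG$.
\end{proof}

\subsection{Finding prime digit sums}
\begin{proof}[Proof of Lemma \ref{onebase}]
Let $g$ be a power of $b\in\B$, and put $\mu:=(g-1)/(2\log g)$. Let $q_\lambda$ be the largest power of $g$ not exceeding $\exp(\lambda-L^{1/4})$. The number $W_g:=(W,q_\lambda)$ does not depend on $\lambda$, and it divides $g^{\lceil L^{1/4}\rceil}$. Since $|P_\lambda|\geq q_\lambda$, for each $\lambda$
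\begin{equation}\label{dominate}
\text{the law of $n\bmod q_\lambda$ is at most twice the uniform law on the class of $M$ modulo $W_g$.}
\end{equation}
Under the latter law, the digits between $g^{\lceil L^{1/4}\rceil}$ and $q_\lambda$ are independent and uniform. The other digits of $n$ sum to $O(L^{1/4})$. Hence
\begin{equation}\label{variance}
\E\big((s_g(n)-\mu\lambda)^2\mid\lambda\big)\ll L.
\end{equation}

Let $\mathcal{K}:=\Z\cap[\mu L/2,3\mu L]$, and for $k\in\mathcal{K}$ let
\[\mathcal{P}(k):=\{p:k+Y/3\leq\delta_gp\leq k+2Y/3,\ \delta_gp\equiv M\md{g-1}\}.\]
The congruence places $p$ in a reduced class modulo $(g-1)/\delta_g$. By \eqref{primes}, we have $|\mathcal{P}(k)|\gg Y/\log L$ for all $k$ outside a set $\mathcal{E}\subset\mathcal{K}$ of size $o(L)$.

Let $\Sigma$ be the set of values of $\sigma_g$ on $[1,e^{2L}]$. Call $(k,\sigma)\in(\mathcal{K}\setminus\mathcal{E})\times\Sigma$ \emph{blocked} if more than half of the primes in $\mathcal{P}(k)$ divide $\sigma$. There are few blocked pairs, in two senses.
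\begin{enumerate}
\item[(B1)] Each $k$ is in $O(1)$ blocked pairs. Indeed, a prime $p\asymp L$ divides $O(1)$ elements of $\Sigma$, by \eqref{range}.
\item[(B2)] Each $\sigma$ is in $O(\log\log M)$ blocked pairs. Indeed, $1\leq\sigma\ll\log M$, so $\sigma$ has $O(\log\log M/\log L)$ prime factors $p\asymp L$, and each lies in at most $Y$ of the sets $\mathcal{P}(k)$.
\end{enumerate}
It suffices to find $k\in\mathcal{K}\setminus\mathcal{E}$ with $|k-s_g(n)|\leq Y/3$ such that $(k,\sigma_g(n))$ is not blocked. We can then take $\mathcal{S}_g=\{\delta_gp:p\in\mathcal{P}(k),\ p\nmid\sigma_g(n)\}$. By \eqref{variance}, with probability $1-o(1)$ every integer this close to $s_g(n)$ lies in $\mathcal{K}$.

\emph{Case 1: \eqref{many} holds.} Here $\sigma_g(n)$ fluctuates, and we use (B1). Take $k:=s_g(n)$. By Proposition \ref{expsum} and Fourier inversion in $\alpha_g$ and $\beta_g$, for all $k_0$ and $\sigma$,
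\[\prob(k=k_0\mid\lambda)\ll L^{-1/2},\qquad\prob(k=k_0,\ \sigma_g(n)=\sigma\mid\lambda)\ll(LT)^{-1/2}.\]
By \eqref{variance}, the inequality $|k-\mu\lambda|\leq T^{1/4}L^{1/2}$ fails with probability $O(T^{-1/2})$. The probability that it holds and $(k,\sigma_g(n))$ is blocked is $O(T^{-1/4})$, by (B1). On averaging over $\lambda$, the probability that it holds and $k\in\mathcal{E}$ is $O(T^{1/4}|\mathcal{E}|/L)=o(1)$. So we fail with probability $O(T^{-1/4})+o(1)$.

\emph{Case 2: \eqref{few} holds.} Here $\sigma_g(n)$ is determined by the low digits of $n$, and we use (B2). Divide $[L,2L]$ into $T^2$ equal pieces. At most $2T$ of them contain $\log b^j$ for a break $j$. At a cost of $O(1/T)+o(1)$ in probability, we may condition on $\lambda\in[\lambda_0+3L^{1/4},\lambda_1-L^{1/4}]$, where $[\lambda_0,\lambda_1]$ is one of the other pieces. By \eqref{nobreak},
\[M=Aq'+E,\qquad A\geq1,\quad|E|\leq e^{\lambda_0},\]
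for some power $q'\asymp e^{\lambda_1}$ of $g$.

Let $q$ be the largest power of $g$ not exceeding $\exp(\lambda_0+L^{1/4})$, and write $n=n_1q+n_0$ with $0\leq n_0<q$. Then $0\leq n_1<q'/q$. With probability $1-o(1)$ we have $e^{\lambda_0}<n_0<q-e^{\lambda_0}$. In that case the three terms of
\[M-n=(A-1)q'+(q'/q-1-n_1)q+(q+E-n_0)\]
occupy disjoint ranges of digits. Since $s_g(n_1)+s_g(q'/q-1-n_1)=s_g(q'/q-1)$, it follows that $\sigma_g(n)$ is a function of $n_0$ alone.

Take $k:=s_g(n\bmod q_\lambda)=s_g(n)+O(L^{1/4})$, and write $q_\lambda=qg^m$. Each value of $m$ has probability $O(T^2/L)$. By \eqref{dominate}, at the cost of a factor 2 we may suppose that
\[k=s_g(n_0)+X_1+\cdots+X_m,\]
where the $X_i$ are uniform digits and $n_0,m,X_1,X_2,\ldots$ are independent. The walk $X_1+\cdots+X_m$ is non-decreasing and moves with probability at least $1/2$ at each step, so its expected number of visits to any integer is at most 2. Hence $\prob(k=k_0\mid n_0)\ll T^2/L$ for every $k_0$. Given $n_0$, (B2) shows that there are $|\mathcal{E}|+O(\log\log M)$ values of $k\in\mathcal{K}$ to avoid. Since $L\geq T^3\log\log M$, we fail with probability $O(1/T)+o(1)$.

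In both cases the lemma follows on taking $T$ large.
\end{proof}

\section{Representations in short intervals}

We now prove Theorem \ref{short} and Proposition \ref{obstruction}. We may assume that $\varepsilon\leq1$. Put $z:=(\log\log M)^{1+\varepsilon/5}$, and let $\mathcal{R}_g$ be the set of integers $k\equiv M\md{g-1}$ such that $k/\delta_g$ has no prime factor $p\leq z$. Before sifting, $k/\delta_g$ runs over a reduced class modulo $(g-1)/\delta_g$. The upper bound sieve and the linear sieve \cite[Chapters 2 and 8]{HR} therefore give, for every interval $I'$ of length $N$,
\begin{equation}\label{sieve}
|\mathcal{R}_g\cap I'|\ll\frac N{\log z}\quad\text{if }N\geq z,\qquad|\mathcal{R}_g\cap I'|\gg_\varepsilon\frac N{\log z}\quad\text{if }N\geq z^{2+\varepsilon/20}.
\end{equation}
For both choices of $L$ below, $z$ lies in the range required by Lemma \ref{criterion}(b), and $\log z\asymp\log L$.

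\begin{proof}[Proof of Theorem \ref{short}\textup{(ii)}]
Take $L:=(\log\log M)^{4+\varepsilon}$. Then $Y\geq z^{2+\varepsilon/20}$, so by \eqref{sieve} and Lemma \ref{criterion}(b), every $n\in I$ with $n\equiv M\md W$ is rich. Proposition \ref{transfer} gives $\gg HW^{-1}L^{-6r-3}(\log M)^{-2r}$ representations. This suffices, since $\log W\leq L^{1/8}=o(\log\log M)$.
\end{proof}

\subsection{Moving the digit sums further}
In part (i), the length $Y$ is too short for the lower bound in \eqref{sieve}. We first use the lowest digits of $n$ to move $\mathbf{s}(n)$, with less precision, over a much larger range.

\begin{lemma}\label{steer}
Let $\Lambda$ be large, and suppose that $W\leq e^{\sqrt\Lambda}$. There is an axis-parallel cube in $\R^G$ of side $\gg\Lambda$, every point of which is within $O(\sqrt\Lambda)$ of $\mathbf{s}(n)$ for some $0\leq n<e^\Lambda$ with $n\equiv M\md W$.
\end{lemma}

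\begin{proof}
We prescribe one window of digits for each element of $\B=\{b_1,\ldots,b_d\}$, and show that the remaining digits behave typically. Let $X_i$ be the largest power of $b_i$ not exceeding $\exp(\Lambda A^{i-d-1})$, and let $X_i'$ be the least power of $b_i$ with $X_i'\geq X_i^{1-\eta}$. Put $X_{d+1}':=e^\Lambda$ and $D_i:=\lcm(W,X_1,\ldots,X_i)$, with $D_0=W$. If $A=A(G)$ is large, then $X_1'\geq W^3$ and, for $1\leq i\leq d$,
\begin{equation}\label{scales}
X'_{i+1}\geq D_i^3,\qquad D_{i-1}\leq X_i^{\eta/2},\qquad\ord_p(D_{i-1})\leq\ord_p(X_i)\text{ for all }p\mid b_i.
\end{equation}

For each $i$, prescribe the base-$b_i$ digits between $X_i'$ and $X_i$ arbitrarily. Let $\Omega$ be the set of $0\leq n<e^\Lambda$ with $n\equiv M\md W$ which have these digits, and put $\theta_i:=X_i'/X_i$. The $i$th prescription selects one interval of length $X_i'$ in each period $X_i$. Counting from the largest scale downwards gives $|\Omega|\asymp e^\Lambda W^{-1}\theta_1\cdots\theta_d$.

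In the same way, for $0\leq i\leq d$, the prescriptions after the $i$th confine $n$ to $O(e^\Lambda\theta_{i+1}\cdots\theta_d/X'_{i+1})$ intervals of length $X_{i+1}'$. The other conditions confine it to $O(D_iW^{-1}\theta_1\cdots\theta_i)$ classes modulo $D_i$. So for each $i$, we can cover $\Omega$ by progressions of difference $D_i$ with $\lceil X'_{i+1}/D_i\rceil$ terms, whose total size is $O(|\Omega|)$.

Let $q_0<q_1$ be powers of some $h\in\B$ with $\max(e^{\sqrt\Lambda},q_1^{1-\eta})\leq q_0$ and $q_1\leq e^\Lambda$, and suppose that no base-$h$ digit between them is prescribed. We claim that these digits are nearly uniform on $\Omega$. Let $i$ be the largest index with $X_i'<q_1$, or $i=0$ if there is none, so that $q_1\leq X_{i+1}'$. It is enough to prove the claim on each progression of the $i$th covering.

If $D_i\leq q_0$, then Lemma \ref{uniform}(a) applies. Otherwise $i\geq1$, and $q_1\leq D_i^2\leq X'_{i+1}/D_i$. By Lemma \ref{uniform}(b), we need only check that $(D_i,q_1)\leq q_0$. If $h=b_i$, then $X_i\leq q_0$, and $(D_i,q_1)=X_i$ by \eqref{scales}. If $h\neq b_i$, then $X_i\leq q_1^{1/(1-\eta)}\leq q_1^{1+2\eta}$, so Lemma \ref{gcd} and \eqref{scales} give
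\[(D_i,q_1)\leq D_{i-1}(X_i,q_1)\leq q_1^{\eta}q_1^{1-2\eta}\leq q_0.\]
This proves the claim.

For $g=h^u$, the base-$h$ digit in position $j$ contributes to $s_g(n)$ with weight $w_u(j):=h^{j\bmod u}$. All but $O(\sqrt\Lambda)$ of the unprescribed positions with $h^j<e^\Lambda$ can be split into stretches of the above kind, with $O(1)$ stretches for each dyadic range of $j$. On average over $\Omega$, the contribution of a stretch of length $l$ differs by $O(\sqrt l)$ from its mean for uniform digits. Summing over the stretches, we find $n\in\Omega$ with
\[s_g(n)=c_g+\phi_g+O(\sqrt\Lambda)\qquad\text{for all }g\in G.\]
Here $\phi_g$ is the contribution of the prescribed base-$h$ digits, and $c_g$ does not depend on the prescriptions.

Finally, prescribe only zeros and ones in base $h$, with $y_j$ ones in the positions congruent to $j$ modulo $U$. The $y_j$ can be any integers in $[0,c\Lambda]$, and $\phi_{h^u}=\sum_{j\bmod U}w_u(j)y_j$. These linear forms are independent as $u$ varies, because
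\[hw_u(j-1)-w_u(j)=(h^u-1)\ind_{u\mid j}\]
and the functions $\ind_{u\mid j}$ are linearly independent. The vectors $(\phi_g)_{g\in G}$ therefore come within $O(1)$ of every point of a cube of side $\gg\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}\textup{(i)}]
Take $L:=(\log\log M)^{2+\varepsilon}$ and $\Lambda:=(\log\log M)^{2+\varepsilon/2}$. Then $W\leq e^{\sqrt\Lambda}$, $\sqrt\Lambda=o(Y)$ and $z^{2+\varepsilon/20}=o(\Lambda)$. Call $\mathbf{k}\in\Z^G$ \emph{good} if, for every $g$, the interval $[k_g+Y/3,k_g+2Y/3]$ contains at least $Y/(\log L)^2$ elements of $\mathcal{R}_g$. By \eqref{sieve}, this number of elements is always $O(Y/\log L)$, and its average over any $\gg\Lambda$ consecutive values of $k_g$ is $\gg_\varepsilon Y/\log L$. So in every translate of the cube of Lemma \ref{steer}, a proportion at least $\rho=\rho(G,\varepsilon)>0$ of the integer points are good.

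Let $q_g$ be the least power of $g$ exceeding $e^\Lambda$, and put $D:=W\prod_gq_g$. Then $\log D\ll\Lambda=o(L/(\log L)^2)$. Let $\mathcal{M}$ be the set of integers $m$ with $\{Dm,\ldots,Dm+D-1\}\subset I$. By averaging, the cube contains an integer point $\mathbf{y}$ such that $\mathbf{s}(Dm)+\mathbf{y}$ is good for at least $\rho|\mathcal{M}|$ values $m\in\mathcal{M}$. By Lemma \ref{steer}, there is $0\leq a<e^\Lambda$ with $a\equiv M\md W$ and $|\mathbf{s}(a)-\mathbf{y}|\leq Y/3$.

Since $\mathbf{s}(Dm+a)=\mathbf{s}(Dm)+\mathbf{s}(a)$, Lemma \ref{criterion}(b) shows that $Dm+a$ is rich for each of these $m$. Now apply Proposition \ref{transfer} to $P=\{Dm+a:m\in\mathcal{M}\}$.
\end{proof}

\subsection{An explicit interval with no representations}
\begin{proof}[Proof of Proposition \ref{obstruction}]
Let $Q$ be the product of the primes $p\leq y$ which do not divide $g-1$. Take a run of $J(y)$ consecutive integers each having a prime factor at most $y$. Those which are congruent to 1 modulo $g-1$ share a factor with $Q$, and multiplying them by the inverse of $g-1$ modulo $Q$ makes them consecutive modulo $Q$. So there are integers $j\gg J(y)$ and $1\leq k\leq Q$ such that none of $k,\ldots,k+(g-1)j$ is coprime to $Q$. In particular $j<Q$.

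Choose $Q<N\leq2Q$ and $0\leq t<Q$ with
\[N+(g-1)j\equiv0,\qquad g^j-1+N+(g-1)t\equiv1\quad\md Q.\]
Let $e_1,\ldots,e_N$ be distinct integers with $j<e_i\ll Q^2$, of which $t$ are congruent to 1 and the rest to 0 modulo $\varphi(Q)$. Put
\[M:=g^j-1+g^{e_1}+\cdots+g^{e_N}.\]
Then $\log\log M\ll\log Q\ll y$. For $p\mid Q$, we have $M\equiv1\md p$ if $p\nmid g$, and $M\equiv-1\md p$ if $p\mid g$. Thus $(M,Q)=1$.

Now let $n=g^{e_1}+\cdots+g^{e_k}+m$ with $0\leq m<g^j$. Then $1\leq n<M$, and
\[k\leq s_g(n)\leq k+(g-1)j,\qquad s_g(n)+s_g(M-n)=N+(g-1)j\equiv0\md Q.\]
Hence some prime $p\mid Q$ divides both $s_g(n)$ and $s_g(M-n)$. Since $p\nmid M$, the numbers $n$ and $M-n$ cannot both be Niven.
\end{proof}

\end{document}
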